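\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}{Question}

\newcommand{\ov}{\overline}
\newcommand{\cay}{\mathrm{Cay}(G,S)}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{A short construction of a non-loxodromic Morse element in a Morse local-to-global group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that $\langle a,b\mid (a^mb^n)^{18},\ m\geq 1,\ n\geq m^2\rangle$ is a Morse local-to-global group in which $a$ is a Morse element of infinite order, and that no action of this group on a hyperbolic space makes $a$ loxodromic. This gives a short proof of a theorem of Abbott and Zbinden.
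\end{abstract}

\section{Introduction}

In a hyperbolic group, all quasi-geodesics are Morse, and being a quasi-geodesic can be checked locally. The Morse local-to-global (MLTG) groups of Russell, Spriano and Tran \cite{RST} keep the second feature for those quasi-geodesics that are Morse. Another generalization of hyperbolicity, acylindrical hyperbolicity, asks that the group be non-virtually cyclic and act on a hyperbolic space with a loxodromic WPD element \cite{Osin}. Such elements are always Morse \cite{Sisto}, which led to the following question.

\begin{ques}[{\cite[Question~5]{RST}}]\label{ques}
If an MLTG group contains a Morse element and is not virtually cyclic, must it be acylindrically hyperbolic?
\end{ques}

The obvious approach would be to turn the given Morse element into a loxodromic WPD element. Abbott and Zbinden proved that this can be impossible, even without the WPD requirement \cite[Theorem~1.1]{AZ25}. We give a short proof of their theorem, in the following explicit form.

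\begin{thm}\label{thm:main}
The group
\[
G=\bigl\langle\, a,b \bigm| (a^mb^n)^{18}\ \text{ for all } m\geq 1 \text{ and } n\geq m^2 \,\bigr\rangle
\]
is Morse local-to-global, and $a\in G$ is Morse and has infinite order. There is no isometric action of $G$ on a hyperbolic space for which $a$ is loxodromic, and hence none for which it is a loxodromic WPD element.
\end{thm}

The proof in \cite{AZ25} starts from an auxiliary small-cancellation group constructed in \cite{Z} and adds a relator for each subword of suitable length of infinitely many of its relators. A recursive analysis of long cycles in hyperbolic spaces shows that, in any action, some of these subwords have small displacement. The MLTG property is obtained from a stability lemma for the increasing partial small-cancellation condition, together with theorems of \cite{Z,HSZ} that relate this condition to the MLTG property through the Morse boundary. The proof below needs none of these steps. Like \cite{AZ25}, it uses the description of Morse geodesics in small-cancellation groups due to Arzhantseva, Cashen, Gruber and Hume \cite{ACGH19}. Beyond that, it quotes only two standard facts, Lemmas~\ref{lem:stability} and~\ref{lem:embedded}.

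Abbott and Zbinden have since answered Question~\ref{ques} negatively \cite{AZ26}. They develop a variant of graded small cancellation and build an MLTG group that has an infinite-order Morse element but no loxodromic element in any action on a hyperbolic space. We do not reprove this stronger result. They also show that the MLTG property can be tested on geodesics. We use this criterion, and include a full proof of it (Lemma~\ref{lem:criterion}).

Our presentation has several precedents. Relators of the form $(a^nb^n)^7$ appear in \cite{Bow,TV}. Torsion is used in \cite[Theorem~6.4]{ACGH19} to prevent a Morse element of a two-generator small-cancellation group from being a loxodromic WPD element; see \cite{AH} for torsion-free examples. Controlling the Morse geodesics by making the relators overlap in long pieces is an idea from \cite{Z}. Taking the exponent of $a$ to be sublinear but superlogarithmic in the length of the relator is an idea from \cite{AZ25}. Our contribution is the observation that, with the relators above, two applications of one elementary inequality rule out every action in which $a$ is loxodromic.

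\subsection*{Idea of proof}
Powers of $b$ make up a definite proportion of each relator, while powers of $a$ have at most the square root of its length. So a geodesic is Morse exactly when the powers of $b$ in its label are bounded. The axis of $a$ satisfies this condition, and since a given bound can be checked locally, $G$ is MLTG.

Now let $G$ act on a hyperbolic space, and write $\norm{g}$ for the distance by which $g$ moves a basepoint. If $tg$ and $t^2g$ both have finite order, then the four-point inequality gives $\norm{g^2}\leq\norm{g}+O(\norm{t}+1)$. Taking $t=a$ and $g=b^n$ shows that $\norm{b^{2^j}}=O(j)$. Taking $t=b^{m^2}$ and $g=a^m$ then shows that $\norm{a^{2^j}}=O(j^2)$, so $a$ is not loxodromic.

\subsection*{Outline of paper}
Section~\ref{sec:prelim} collects known facts about Morse geodesics and small cancellation. The inequality above is proved in Section~\ref{sec:torsion}, and Theorem~\ref{thm:main} in Section~\ref{sec:construction}.

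\section{Preliminaries}\label{sec:prelim}

Paths are continuous, and $\mc N_r(Y)$ is the closed $r$--neighbourhood of $Y$. A path $p$ is a \emph{$Q$--quasi-geodesic} if $\abs{s-t}/Q-Q\leq d(p(s),p(t))\leq Q\abs{s-t}+Q$ for all $s,t$. A \emph{segment} is a path with compact domain.

\subsection{The Morse local-to-global property}

A \emph{Morse gauge} is a continuous non-decreasing function $M\colon\R_{\geq1}\to\R_{\geq0}$. A quasi-geodesic $p$ is \emph{$M$--Morse} if, for all $Q$ and all $s\leq t$, the set $\mc N_{M(Q)}(p[s,t])$ contains every $Q$--quasi-geodesic from $p(s)$ to $p(t)$. A group element is \emph{Morse} if its powers trace out a Morse quasi-geodesic in a Cayley graph. A path has a property \emph{$L$--locally} if all its restrictions to intervals of length at most $L$ have it.

\begin{defn}[\cite{RST}]
A geodesic space is \emph{Morse local-to-global} if for all $M$ and $Q$ there are $L$, $M'$ and $Q'$ such that all paths that are $L$--locally $M$--Morse $Q$--quasi-geodesics are $M'$--Morse $Q'$--quasi-geodesics. A finitely generated group is MLTG if its Cayley graph is.
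\end{defn}

We use the usual stability of Morse quasi-geodesics; see \cite[Section~2]{Cordes}, or \cite[Lemma~2.4(ii)]{HSZ} for this formulation.

\begin{lem}\label{lem:stability}
For all $M$ and $Q$ there are a constant $H(M,Q)$ and a Morse gauge $N(M,Q)$ with the following property. Let $p$ and $q$ be $Q$--quasi-geodesic segments whose corresponding endpoints are at distance at most $Q$. If $p$ is $M$--Morse, then $q$ is $N(M,Q)$--Morse and is within Hausdorff distance $H(M,Q)$ of $p$.
\end{lem}

The next criterion was proved for $C'(1/9)$--groups in \cite{HSZ} and for all finitely generated groups in \cite[Theorem~1.1]{AZ26}. Step~1 of the proof corresponds to \cite[Lemma~2.14]{RST} and \cite[Lemma~2.12]{HSZ}, and the self-improvement in Step~2 is also a main ingredient in \cite{AZ26}.

\begin{lem}\label{lem:criterion}
Let $X$ be a geodesic space. Suppose that for every Morse gauge $M_0$ there are a constant $B$ and a Morse gauge $M_1$ such that all $B$--locally $M_0$--Morse geodesic segments are $M_1$--Morse. Then $X$ is MLTG.
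\end{lem}

\begin{proof}
Fix $M$ and $Q$, where we may assume $Q\geq3$, and put $D=H(M,Q)$. Let $p\colon[0,T]\to X$ be $L$--locally an $M$--Morse $Q$--quasi-geodesic, and let $\gamma$ be a geodesic from $\gamma(0)=p(0)$ to $p(T)$.

\smallskip
\textbf{Step 1:} \emph{There are $L_1$, $Q'$ and $M_1$, depending only on $M$ and $Q$, such that if $L\geq L_1$ and $p\subset\mc N_D(\gamma)$, then $p$ is a $Q'$--quasi-geodesic and $\gamma$ is $M_1$--Morse.}

Let $\phi(s)=d(p(0),p(s))$. If $d(p(s),\gamma(x))\leq D$, then $\abs{\phi(s)-x}\leq D$. It follows that $d(p(s),p(t))\leq\abs{\phi(s)-\phi(t)}+4D$ and, by the intermediate value theorem, that $\gamma\subset\mc N_{2D}(p)$. Suppose that $L\geq K:=Q(Q+4D+1)$. Then the continuous function $\phi(s+K)-\phi(s)$ has absolute value at least $1$ wherever it is defined. It is non-negative at $s=0$, so it is always at least $1$. Hence $d(p(s),p(s+jK))\geq j$ for integers $j\geq0$. As $p$ moves by at most $2Q$ in unit time, it is a $Q'$--quasi-geodesic for some $Q'=Q'(Q,K)$.

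Let $B$ and $M_1$ be given by the hypothesis for $M_0=N(M,Q+2D)$. A subsegment of $\gamma$ of length at most $B$ has its endpoints within $2D$ of points $p(s)$ and $p(t)$ with $\abs{s-t}\leq Q'(B+4D+Q')$. If $L$ is at least this large, the subsegment is $M_0$--Morse by Lemma~\ref{lem:stability}. Thus $\gamma$ is $M_1$--Morse.

\smallskip
\textbf{Step 2:} \emph{If $p\subset\mc N_E(\gamma)$ and $L>2Q(Q+D+2E)$, then $p\subset\mc N_D(\gamma)$.}

Given $s$, let $[s_-,s_+]=[s-L/2,s+L/2]\cap[0,T]$. Join each of $p(s_\pm)$ to a closest point of $\gamma$ by a geodesic, which we call a leg. The leg at $p(s_\pm)$ has length at most $E$, and is trivial unless $\abs{s_\pm-s}=L/2$. Let $q$ be the unit-speed path from $p(s_-)$ to $p(s_+)$ formed by the legs and the part of $\gamma$ between them.

If $x$ lies on a leg with foot $z$ and $y\in\gamma$, then $d(x,z)\leq d(x,y)$, so $d(x,z)+d(z,y)\leq3d(x,y)$. If $x$ and $y$ lie on different non-trivial legs, then $d(x,y)\geq L/Q-Q-2E\geq2E$, so the part of $q$ between them has length at most $d(x,y)+4E\leq3d(x,y)$. Thus $q$ is a $3$--quasi-geodesic, and $d(p(s),q)\leq D$ by Lemma~\ref{lem:stability}. A non-trivial leg is at distance at least $L/(2Q)-Q-E>D$ from $p(s)$, so $d(p(s),\gamma)\leq D$.

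\smallskip
\textbf{Step 3:} \emph{Induction.} Put $E=D+2Q+H(M_1,2Q)$, and fix $L$ large enough for Steps~1 and~2. We show by induction on $\lceil T\rceil$ that $p\subset\mc N_D(\gamma)$, the case $T=0$ being trivial. Let $T'=\max\{0,T-1\}$, and let $\gamma'$ be a geodesic from $p(0)$ to $p(T')$. By induction $p[0,T']\subset\mc N_D(\gamma')$, so $\gamma'$ is $M_1$--Morse by Step~1. Since $p[T',T]$ has diameter at most $2Q$, Lemma~\ref{lem:stability} applied to $\gamma'$ and $\gamma$ gives $p\subset\mc N_E(\gamma)$. Step~2 completes the induction.

By Step~1 and Lemma~\ref{lem:stability}, $p$ is therefore an $N(M_1,Q')$--Morse $Q'$--quasi-geodesic. For a path with non-compact domain, apply this to all its subsegments.
\end{proof}

\subsection{Small cancellation}

Let $G=\langle S\mid R\rangle$, where $S$ is finite and $R$ consists of cyclically reduced words. Write $\ov R$ for the set of cyclic shifts of the words in $R$ and their inverses, and $\ov r$ for $\ov{\{r\}}$. A \emph{piece} is a common prefix of two distinct words of $\ov R$. The presentation is $C'(\lambda)$ if every piece occurring in a word $r\in\ov R$ is shorter than $\lambda\abs r$. Relators are allowed to be proper powers. In the next two lemmas the presentation is assumed to be $C'(1/6)$.

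\begin{lem}[{see \cite[Lemma~2.15]{GS}}]\label{lem:embedded}
Every cycle in $\cay$ labelled by a relator is isometrically embedded.
\end{lem}

The \emph{intersection function} of a geodesic in $\cay$ assigns to $t$ the maximal length of a common subword of its label and a word $r\in\ov R$ with $\abs r\leq t$. The following combines \cite[Theorem~4.1 and Corollary~4.14]{ACGH19} with \cite[Theorem~1.4]{ACGH17}, and is stated in this form in \cite[Lemma~2.10]{Z}.

\begin{lem}\label{lem:ACGH}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every sublinear function $\rho$ there is a Morse gauge $M$ such that all geodesics with intersection function at most $\rho$ are $M$--Morse.
\item For every Morse gauge $M$ there is a sublinear function $\rho$ such that all $M$--Morse geodesics have intersection function at most $\rho$.
\end{enumerate}
\end{lem}

If a geodesic starts or ends inside an edge, we read its label along the full edges only. By Lemma~\ref{lem:stability}, the statement remains true for such geodesics.

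\section{Finite-order isometries of hyperbolic spaces}\label{sec:torsion}

Let $X$ be a hyperbolic space with basepoint $o$. We only need the four-point inequality \cite[III.H.1.20--22]{BH}: there is $\delta\geq0$ such that for all $x,y,z\in X$,
\begin{equation}\label{eq:four}
d(x,z)+d(y,o)\leq\max\{d(x,y)+d(z,o),\ d(y,z)+d(x,o)\}+2\delta.
\end{equation}
For an isometry $g$, put $\norm g=d(o,go)$, so that $\norm{g^{-1}}=\norm g$ and $\norm{gh}\leq\norm g+\norm h$. Recall that $g$ is \emph{loxodromic} if $n\mapsto g^no$ is a quasi-isometric embedding of $\Z$. We start with a special case of a classical estimate \cite[Chapitre~9, Lemme~2.2]{CDP}.

\begin{lem}\label{lem:finite-order}
If an isometry $h$ has finite order, then $\norm{h^2}\leq\norm h+2\delta$.
\end{lem}

\begin{proof}
Choose $k$ with $\norm{h^k}$ maximal. For $(x,y,z)=(h^{k-1}o,h^ko,h^{k+1}o)$, inequality \eqref{eq:four} gives $\norm{h^2}+\norm{h^k}\leq\norm h+\norm{h^k}+2\delta$.
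\end{proof}

The next lemma is the key to the proof. It is in the spirit of Serre's lemma on products of elliptic automorphisms of trees \cite[I.6.5]{Serre}.

\begin{lem}\label{lem:doubling}
If $t$ and $g$ are isometries such that $tg$ and $t^2g$ have finite order, then
\[
\norm{g^2}\leq\norm g+12\norm t+6\delta.
\]
\end{lem}

\begin{proof}
Put $c=4\norm t+2\delta$. The distance from $o$ to each of the points $g^{-1}o$, $go$, $tgo$, $t^2go$ differs from $\norm g$ by at most $2\norm t$. So by \eqref{eq:four}, any three of these points satisfy
\begin{equation}\label{eq:ultra}
d(x,z)\leq\max\{d(x,y),d(y,z)\}+c.
\end{equation}
For $i=1,2$, Lemma~\ref{lem:finite-order} gives
\[
d(g^{-1}o,t^igo)=\norm{t^{-i}(t^ig)^2}\leq2\norm t+\norm{t^ig}+2\delta\leq\norm g+c.
\]
Applying \eqref{eq:ultra} with $y=g^{-1}o$, we get $d(go,tgo)=d(tgo,t^2go)\leq\norm g+2c$. Applying it again with $y=tgo$, we get $\norm{g^2}=d(g^{-1}o,go)\leq\norm g+3c$.
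\end{proof}

\section{Construction of the group}\label{sec:construction}

From now on $G=\langle S\mid R\rangle$ is the group of Theorem~\ref{thm:main}, that is,
\[
S=\{a,b\},\qquad r_{m,n}=(a^mb^n)^{18},\qquad R=\{r_{m,n}\mid m\geq1,\ n\geq m^2\}.
\]
A \emph{syllable} of a word is a maximal subword that is a power of a single generator.

\subsection{Small cancellation and Morse local-to-global properties}

\begin{lem}\label{lem:sc}
The presentation $\langle S\mid R\rangle$ is $C'(1/9)$.
\end{lem}

\begin{proof}
Suppose that a prefix $w$ of $r\in\ov{r_{m,n}}$ has at least four syllables. Its second and third syllables are $a^{\pm m}$ and $b^{\pm n}$ in some order, so $w$ determines $m$ and $n$. It then determines $r$, which is the $18$th power of the first $m+n$ letters of $w$. Hence pieces have at most three syllables, and a piece occurring in $r\in\ov{r_{m,n}}$ has length less than $2(m+n)=\abs r/9$.
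\end{proof}

\begin{lem}\label{lem:morse}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every integer $B\geq1$ there is a Morse gauge $M_B$ such that every geodesic whose label does not contain $b^{\pm B}$ is $M_B$--Morse.
\item For every Morse gauge $M$ there is an integer $B\geq 1$ such that no geodesic segment labelled by $b^{\pm B}$ is $M$--Morse.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $w$ be a subword of $r\in\ov{r_{m,n}}$ that does not contain $b^{\pm B}$. If $n<B$, then $\abs w\leq\abs r\leq36B$. If $n\geq B$, then at most one syllable of $w$ is a power of $a$, so $\abs w\leq m+2B\leq\sqrt{\abs r}+2B$. Now apply Lemma~\ref{lem:ACGH}(i) with $\rho(t)=\sqrt t+36B$.

(ii) Let $\rho$ be given by Lemma~\ref{lem:ACGH}(ii). Since $b^B$ is a subword of $r_{1,B}$, any $B$ with $B>\rho(18(B+1))$ will do, and such a $B$ exists because $\rho$ is sublinear.
\end{proof}

\begin{lem}\label{lem:mltg}
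The group $G$ is MLTG.
\end{lem}

\begin{proof}
Given $M$, take $B$ as in Lemma~\ref{lem:morse}(ii). The label of a $B$--locally $M$--Morse geodesic does not contain $b^{\pm B}$, so the geodesic is $M_B$--Morse. Thus Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:morse}, every Morse geodesic ray is $M_B$--Morse for some $B$, so the Morse boundary of $G$ is $\sigma$--compact. A reader who is willing to quote \cite[Theorem~C]{HSZ}, as is done in \cite{AZ25}, can deduce Lemma~\ref{lem:mltg} from this and skip Lemma~\ref{lem:criterion}.
\end{remark}

\subsection{Proof of Main Theorem}

\begin{lem}\label{lem:a-morse}
The element $a$ has infinite order and is Morse.
\end{lem}

\begin{proof}
For each $m\geq1$, the word $a^m$ is less than half of the relator $r_{m,m^2}$, so it labels a geodesic by Lemma~\ref{lem:embedded}. The powers of $a$ therefore trace out a bi-infinite geodesic, which is Morse by Lemma~\ref{lem:morse}(i).
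\end{proof}

\begin{lem}\label{lem:not-lox}
In any isometric action of $G$ on a hyperbolic space, $\norm{a^{2^j}}=O(j^2)$. In particular, $a$ is not loxodromic.
\end{lem}

\begin{proof}
For $n\geq4$, the elements $ab^n$ and $a^2b^n$ have finite order. Lemma~\ref{lem:doubling} with $t=a$ and $g=b^n$ gives
\[
\norm{b^{2n}}\leq\norm{b^n}+12\norm a+6\delta,
\]
and hence $\norm{b^{2^j}}=O(j)$. For $m\geq1$, the elements $b^{m^2}a^m$ and $b^{2m^2}a^m$ have finite order, being conjugate to $a^mb^{m^2}$ and $a^mb^{2m^2}$. Lemma~\ref{lem:doubling} with $t=b^{m^2}$, $g=a^m$ and $m=2^j$ gives
\[
\norm{a^{2^{j+1}}}\leq\norm{a^{2^j}}+12\norm{b^{2^{2j}}}+6\delta=\norm{a^{2^j}}+O(j).
\]
Summing over $j$ proves the estimate. If $a$ were loxodromic, $\norm{a^{2^j}}$ would grow like $2^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:mltg}, \ref{lem:a-morse} and~\ref{lem:not-lox}.
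\end{proof}

\begin{thebibliography}{ACGH19}

\bibitem[ACGH17]{ACGH17}
G.~N. Arzhantseva, C.~H. Cashen, D.~Gruber, and D.~Hume.
\newblock Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction.
\newblock {\em Doc. Math.}, 22:1193--1224, 2017.

\bibitem[ACGH19]{ACGH19}
G.~N. Arzhantseva, C.~H. Cashen, D.~Gruber, and D.~Hume.
\newblock Negative curvature in graphical small cancellation groups.
\newblock {\em Groups Geom. Dyn.}, 13(2):579--632, 2019.

\bibitem[AH20]{AH}
C.~R. Abbott and D.~Hume.
\newblock The geometry of generalized loxodromic elements.
\newblock {\em Ann. Inst. Fourier}, 70(4):1689--1713, 2020.

\bibitem[AZ25]{AZ25}
C.~Abbott and S.~Zbinden.
\newblock A non-loxodromic Morse element in a Morse local-to-global group.
\newblock arXiv:2502.21176, 2025.

\bibitem[AZ26]{AZ26}
C.~Abbott and S.~Zbinden.
\newblock Connections between the topology of the Morse boundary, the Morse local-to-global property and acylindrical hyperbolicity.
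\newblock arXiv:2605.11126, 2026.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Grundlehren Math. Wiss. 319. Springer, 1999.

\bibitem[Bow98]{Bow}
B.~H. Bowditch.
\newblock Continuously many quasi-isometry classes of 2-generator groups.
\newblock {\em Comment. Math. Helv.}, 73(2):232--236, 1998.

\bibitem[CDP90]{CDP}
M.~Coornaert, T.~Delzant, and A.~Papadopoulos.
\newblock {\em G\'eom\'etrie et th\'eorie des groupes}.
\newblock Lecture Notes in Math. 1441. Springer, 1990.

\bibitem[Cor17]{Cordes}
M.~Cordes.
\newblock Morse boundaries of proper geodesic metric spaces.
\newblock {\em Groups Geom. Dyn.}, 11(4):1281--1306, 2017.

\bibitem[GS18]{GS}
D.~Gruber and A.~Sisto.
\newblock Infinitely presented graphical small cancellation groups are acylindrically hyperbolic.
\newblock {\em Ann. Inst. Fourier}, 68(6):2501--2552, 2018.

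\bibitem[HSZ24]{HSZ}
V.~He, D.~Spriano, and S.~Zbinden.
\newblock Sigma-compactness of Morse boundaries in Morse local-to-global groups and applications to stationary measures.
\newblock arXiv:2407.18863, 2024.

\bibitem[Osi16]{Osin}
D.~Osin.
\newblock Acylindrically hyperbolic groups.
\newblock {\em Trans. Amer. Math. Soc.}, 368(2):851--888, 2016.

\bibitem[RST22]{RST}
J.~Russell, D.~Spriano, and H.~C. Tran.
\newblock The local-to-global property for Morse quasi-geodesics.
\newblock {\em Math. Z.}, 300(2):1557--1602, 2022.

\bibitem[Ser80]{Serre}
J.-P. Serre.
\newblock {\em Trees}.
\newblock Springer, 1980.

\bibitem[Sis16]{Sisto}
A.~Sisto.
\newblock Quasi-convexity of hyperbolically embedded subgroups.
\newblock {\em Math. Z.}, 283(3--4):649--658, 2016.

\bibitem[TV00]{TV}
S.~Thomas and B.~Velickovic.
\newblock Asymptotic cones of finitely generated groups.
\newblock {\em Bull. London Math. Soc.}, 32(2):203--208, 2000.

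\bibitem[Zbi26]{Z}
S.~Zbinden.
\newblock Small-cancellation groups with and without sigma-compact Morse boundary.
\newblock {\em Groups Geom. Dyn.}, 20(3):1051--1069, 2026.
\newblock Numbering as in arXiv:2307.13325.

\end{thebibliography}

\end{document}
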